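\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp spectral asymptotics of the Neumann--Poincar\'e operator on thin ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann--Poincar\'e operator on an arbitrary ellipsoid with semi-axes $a\ge b\ge c$. We show that its spectrum lies in the interval $[-\frac{b-c}{2(b+c)},\frac12]$ and that its Hausdorff distance to this interval is comparable to $c/a$. We find the bottom of the spectrum exactly: negative eigenvalues exist if and only if the largest depolarization factor exceeds $1/2$. We then prove Weyl laws for flat and for long ellipsoids, and a two-term asymptotic formula for the total number of negative eigenvalues, with leading term $\frac{ab}{6c^2}\log^3\frac bc$. We also show that the spectrum fills $[-1/2,1/2]$ when any bounded Lipschitz domain is flattened.
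\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P20 (primary), 35J05, 33E10 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, ellipsoids, thin domains, negative eigenvalues, Weyl law, Lam\'e equation}

\section{Introduction}

Let $\Omega\subset\Rbb^3$ be a bounded Lipschitz domain with outward unit normal $\nu$. Its Neumann--Poincar\'e (NP) operator is
\[
\Kcal_{\p\Omega}[f](x)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\p\Omega}\frac{\la y-x,\nu(y)\ra}{|x-y|^3}f(y)\,dS(y),\qquad x\in\p\Omega .
\]
It is self-adjoint on $H^{1/2}(\p\Omega)$ for a suitable inner product, and its spectrum $\sigma(\Kcal_{\p\Omega})$ on that space is a subset of $[-1/2,1/2]$ \cite{KPS}. On a smooth boundary the operator is compact. In that case, for $\mu\ge0$, we denote by $\Ncal_\pm(\mu)$ the number of eigenvalues $\lambda$ with $\pm\lambda>\mu$, counted with multiplicity.

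When a domain becomes thin, its NP eigenvalues tend to fill intervals. This was shown for thin planar domains in \cite{AKM,CLS} and for degenerating tori in \cite{Choi}. Our starting point is the work of Ando, Kang, Lee and Miyanishi \cite{AKLM}. They proved that the eigenvalues become dense in $[0,1/2]$ on long prolate spheroids, and in $[-1/2,1/2]$ on flat oblate ellipsoids and on flat domains with two parallel faces. Their theorems give neither a rate nor an eigenvalue count. They asked whether the limit is still $[0,1/2]$ for long ellipsoids that are not spheroids, and for cylinder-like domains.

A related question concerns the sign of the eigenvalues. All of them are positive on prolate spheroids \cite{AA}, while some are negative on sufficiently flat oblate spheroids \cite{Ahner}. On a smooth surface with positive principal curvatures only finitely many are negative \cite{MR}. Rozenblum asked whether the geometry tells us if there are any, and Goffeng, Helsing and Sundqvist \cite{GHS} recently gave partial answers to this question and to the question of their number. They exclude negative eigenvalues on ellipsoids with $c^{-2}\le a^{-2}+b^{-2}$. They also bound $\Ncal_-(0)$ from below by a planar Dirichlet counting function, which gives the order $R^2$ on an oblate spheroid of aspect ratio $R$. For oblate spheroids they suggest that the dipole eigenvalue is the first to become negative, and they mention an AI-supplied argument for this which they do not include.

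We now state our results. In the first five theorems,
\[
\Omega=\Big\{x:\ \frac{x_1^2}{a^2}+\frac{x_2^2}{b^2}+\frac{x_3^2}{c^2}<1\Big\},\qquad a\ge b\ge c>0 .
\]
We put
\[
r=\frac{b-c}{b+c},\qquad
D=\frac{abc}{2}\int_0^\infty\frac{dt}{(t+c^2)\sqrt{(t+a^2)(t+b^2)(t+c^2)}} .
\]
The number $D$ is the depolarization factor of the shortest axis, and $1/2-D$ is the corresponding dipole eigenvalue.

\begin{theorem}\label{thm:bottom}
For every ellipsoid,
\[
\min\sigma(\Kcal_{\p\Omega})=\min\{0,\,1/2-D\}.
\]
In particular, there is a negative eigenvalue if and only if $D>1/2$.
\end{theorem}

This confirms the suggestion in \cite{GHS} and extends it to triaxial ellipsoids. The next theorem describes the limit set for every way in which an ellipsoid can degenerate. Here $d_H$ is the Hausdorff distance.

\begin{theorem}\label{thm:limit}
There is an absolute constant $C$ such that for every ellipsoid we have $\sigma(\Kcal_{\p\Omega})\subset[-r/2,1/2]$ and
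\beq\label{main}
\frac1C\,\frac ca\ \le\ d_H\big(\sigma(\Kcal_{\p\Omega}),\,[-r/2,1/2]\big)\ \le\ C\,\frac ca .
\eeq
\end{theorem}

The cases $r=0$ and $r\to1$ give the density theorems of \cite{AKLM} for prolate spheroids and oblate ellipsoids, with the optimal rate. If $b/c>1$ is fixed and $a/c\to\infty$, the limit set is $[-r/2,1/2]$. So the question in \cite{AKLM} has a negative answer for every non-circular elliptic cross-section.

We next count the eigenvalues, beginning with flat ellipsoids.

\begin{theorem}\label{thm:weyl}
Let $0<\mu<1/2$. For every ellipsoid and both signs,
\[
\Ncal_\pm(\mu)=\frac{ab}{c^2}\Big(\frac{\log^2(2\mu)}{8}\,\log\frac bc+O(1)\Big),
\]
where the bound in $O(1)$ depends only on $\mu$.
\end{theorem}

\begin{theorem}\label{thm:negative}
Let $L=\log(b/c)$. As $b/c\to\infty$, uniformly in $a\ge b$, the total number of negative eigenvalues is
\[
\Ncal_-(0)=\frac{ab}{c^2}\Big(\frac16L^3+\frac14L^2\log L+O(L^2)\Big).
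\]
\end{theorem}

Thus an oblate spheroid of large aspect ratio $R$ has about $\frac16R^2\log^3R$ negative eigenvalues. The logarithms come from the rim. Heuristically, a plate of thickness $d(x)$ has a number of eigenvalues proportional to $\int d(x)^{-2}dx$, and for an ellipsoid this integral diverges logarithmically.

For long ellipsoids the Weyl law involves the eigenvalues $\Lambda_m^\pm(\xi)$ of the infinite elliptic cylinder at wave number $\xi$. They are defined in Section \ref{sec:long}.

\begin{theorem}\label{thm:long}
Fix $b/c\ge1$, and let $g$ be a continuous function vanishing near $0$. Then the eigenvalues $\lambda_j$ of $\Kcal_{\p\Omega}$ satisfy
\[
\lim_{a/c\to\infty}\frac ca\sum_jg(\lambda_j)=\sum_{m,\pm}\int_0^\infty g(\Lambda_m^\pm(\xi))\,d\xi .
\]
If $b=c$, the right side is $\sum_{m\in\mathbb Z}\int_0^\infty g\big(-\frac\xi2(I_mK_m)'(\xi)\big)d\xi$, where $I_m$ and $K_m$ are the modified Bessel functions.
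\end{theorem}

Our last result concerns general domains. Part (i) removes the assumption of parallel flat faces made in \cite{AKLM}. Part (ii) applies to long cylinders with arbitrary ends, and shows that their limit set can be $[0,1/2]$ only for a circular cross-section.

\begin{theorem}\label{thm:general}
\begin{itemize}
\item[{\rm(i)}] Let $\Omega\subset\Rbb^3$ be any bounded Lipschitz domain, and let $\Omega_R=\{(Rx_1,Rx_2,x_3):x\in\Omega\}$. Then $d_H(\sigma(\Kcal_{\p\Omega_R}),[-1/2,1/2])\to0$ as $R\to\infty$.
\item[{\rm(ii)}] Let $U\subset\Rbb^2$ be a bounded simply connected $C^2$ domain other than a disk. If $\Omega_j$ are bounded Lipschitz domains with $\chi_{\Omega_j}\to\chi_{\Rbb\times U}$ almost everywhere, then $\limsup_j\min\sigma(\Kcal_{\p\Omega_j})<0$.
\end{itemize}
\end{theorem}

We do not obtain rates or Weyl laws for domains other than ellipsoids.

The proofs for ellipsoids start from the classical diagonalization by Lam\'e functions \cite{Ritter,FK}. We use no asymptotics of these functions. Each eigenvalue is determined by the ratio of two one-dimensional energies, as in Poincar\'e's variational problem \cite{KPS}, and we estimate these energies uniformly in all parameters. Theorem \ref{thm:bottom} comes from reflecting the interior solution across the boundary and comparing it with the exterior one. Theorem \ref{thm:general} rests on the standard lower semicontinuity of spectra under strong convergence. The idea of passing to a translation-invariant limit is taken from \cite{AKM,AKLM}.

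Theorems \ref{thm:bottom} and \ref{thm:limit} are proved in Section \ref{sec:limit}, Theorems \ref{thm:weyl} and \ref{thm:negative} in Section \ref{sec:flat}, Theorem \ref{thm:long} in Section \ref{sec:long}, and Theorem \ref{thm:general} in Section \ref{sec:general}.

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$. The constant $C$ is absolute unless we say otherwise.

\section{Proof of Theorem \ref{thm:bottom} and Theorem \ref{thm:limit}}\label{sec:limit}

By dilation we take $c=1$ from now on. In this section and the next we also assume $a>b>1$. To justify this, recall that the eigenvalues are the min-max values of $\frac{Q-P}{2(Q+P)}$, where $P$ and $Q$ are the interior and exterior Dirichlet energies of a boundary function \cite{KPS}. A linear map within $\delta$ of the identity changes both energies by factors $1+O(\delta)$, so it moves every eigenvalue by $O(\delta)$. Our constants are independent of $a,b$ and locally uniform in $\mu$. Hence Theorems \ref{thm:bottom}--\ref{thm:weyl} pass to spheroids in the limit. For Theorem \ref{thm:negative}, see the end of its proof.

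\subsection{Parametrization of the NP eigenvalues on ellipsoids}\label{sub:param}

Let
\[
\alpha=\sqrt{a^2-1},\qquad\beta=\sqrt{b^2-1},\qquad p(z)=\sqrt{(z^2+\alpha^2)(z^2+\beta^2)} .
\]
Label the ellipsoids confocal with $\p\Omega$ by their shortest semi-axis $z>0$. Then $\p\Omega=\{z=1\}$ and $p(1)=ab$. We recall some classical facts; see \cite{Dassios} and \cite[\S\S29.3, 29.12, 29.18]{NIST}.

An ellipsoidal harmonic of degree $n\ge0$ is a harmonic polynomial which is the product of a function $E(z)$ and a function of the other two ellipsoidal coordinates. The factor $E$ solves Lam\'e's equation
\beq\label{lame}
p\,(pE')'=VE,\qquad V(z)=Nz^2+h,\qquad N=n(n+1).
\eeq
Let $\sn$ be the Jacobi function of modulus $\beta/\alpha$, with quarter period $\Ksf\ge\pi/2$. The substitution $z=i\beta\sn t$ turns \eqref{lame} into
\beq\label{angular}
-\psi''+M\sn^2(t)\,\psi=y\psi,\qquad M=N\beta^2/\alpha^2,\qquad y=h/\alpha^2 .
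\eeq
Let $y_0^+<y_1^+<\cdots$ be the Neumann eigenvalues and $y_1^-<y_2^-<\cdots$ the Dirichlet eigenvalues of \eqref{angular} on $(0,2\Ksf)$. The $2n+1$ harmonics of degree $n$ correspond to $y=y_m^\pm$ with $m\le n$. The function $E$ is even for the sign $+$ and odd for the sign $-$. We call the triples $(n,m,\pm)$ even and odd \emph{modes}.

For a mode with $n\ge1$, let $F$ be the solution of \eqref{lame} that decays at infinity. Normalize $E(1)=F(1)=1$, and put $P=abE'(1)$ and $Q=-abF'(1)$. Replacing $E$ by $F$ outside $\Omega$ turns the harmonic into a single layer potential. By the jump relations its density is an eigenfunction of $\Kcal_{\p\Omega}^*$, with eigenvalue
\beq\label{lambda}
\lambda=\frac{Q-P}{2(Q+P)}=\frac{1-\rho}{2(1+\rho)},\qquad\rho=\frac PQ .
\eeq
Together with $\lambda=1/2$ for $n=0$, these are all the eigenvalues, with multiplicity \cite{Ritter,FK}.

Equation \eqref{lame} is the Euler equation of a positive energy, so
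\beq\label{energy}
P=\min_{f(1)=1}\int_0^1\Big(pf'^2+\frac Vpf^2\Big)dz,\qquad
Q=\min_{f(1)=1}\int_1^\infty\Big(pf'^2+\frac Vpf^2\Big)dz .
\eeq
For odd modes the first minimum is taken under the additional condition $f(0)=0$. The minimizers $E$ and $F$ are positive on $(0,1]$ and $[1,\infty)$, respectively. Formula \eqref{energy} defines $P$ and $Q$ for all real $N,h>0$.

Since $y_m^\pm\le(m\pi/2\Ksf)^2+M$, every mode satisfies
\beq\label{hmax}
h\le2\alpha^2N .
\eeq
The next lemma contains the other facts we need about $h$.

\begin{lemma}\label{lem:count}
Let $n\ge1$ and $Y>0$. Let $J$ be the number of modes of degree $n$ and of a given parity with $y\le Y$.
\begin{itemize}
\item[{\rm(i)}] Every mode of degree $n$ has $y\gtrsim\min\{M,\sqrt M\}$.
\item[{\rm(ii)}] If $Y\le M/2$, then $J=\frac{Y}{2\sqrt M}\big(1+O(Y/M)\big)+O(1)$.
\item[{\rm(iii)}] In all cases, $J\lesssim1+\min\{Y/\sqrt M,\sqrt Y\}$.
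\end{itemize}
\end{lemma}

\begin{proof}
The potential is symmetric about $t=\Ksf$. On $[0,\Ksf]$ we have $1-\sn^2\le\sn'\le1$, and hence $\tanh t\le\sn t\le t$.

(i) Let $\eta=\min\{1,M^{-1/4}\}$. We have $\int_0^\eta\psi^2\lesssim\eta^2\int_0^\eta\psi'^2+\int_{\eta/2}^\eta\psi^2$, and $M\sn^2\gtrsim M\eta^2$ on $(\eta/2,\Ksf)$. Thus
\[
\int_0^{\Ksf}\psi^2\lesssim\Big(\eta^2+\frac1{M\eta^2}\Big)\int_0^{\Ksf}(\psi'^2+M\sn^2\psi^2).
\]
The same holds on $(\Ksf,2\Ksf)$, and (i) follows.

(ii) By Sturm's theorems, the number of eigenvalues up to $Y$ differs by $O(1)$ from the number of zeros in $(0,2\Ksf)$ of any nontrivial solution with $y=Y$. Define $t_0<1$ by $M\tanh^2t_0=Y$. Such a solution has at most one zero in $[t_0,2\Ksf-t_0]$. On $(0,t_0)$ we have
\[
M_1t^2\le M\sn^2t\le Mt^2,\qquad M_1=Y/t_0^2=M\big(1+O(Y/M)\big).
\]
For $M'\in\{M_1,M\}$, a nontrivial solution of $-\psi''+M't^2\psi=Y\psi$ has at most one zero beyond $t_0$. The Dirichlet eigenvalues of this oscillator on the half-line are $(4j+3)\sqrt{M'}$, $j\ge0$. So the solution has $Y/(4\sqrt{M'})+O(1)$ zeros in $(0,t_0)$. Sturm comparison near both ends gives the formula in (ii) for the number of all eigenvalues up to $Y$. This number is at most $t_0\sqrt Y/2+O(1)\le n+O(1)$, so the restriction $m\le n$ changes it by $O(1)$.

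(iii) By (ii) we may assume $Y>M/2$. If $\beta/\alpha\ge1/2$, then $J\le n+1\lesssim1+\sqrt M\lesssim1+\sqrt Y$. Otherwise $\Ksf\le2$, and $y_m^\pm\ge(m\pi/2\Ksf)^2$ gives $J\lesssim1+\sqrt Y$.
\end{proof}

\subsection{The interior and exterior energies}

For a mode with $n\ge1$, put $w=\sqrt V$ and
\[
v=w(1),\qquad s=\frac{\sqrt N}{ab},\qquad k=\frac{\sqrt h}{ab},\qquad\kappa=\frac v{ab}=\sqrt{s^2+k^2}.
\]
We use the Liouville variable $\phi=\int_0^zw/p\,dz$, and write $\Phi=\phi(1)$. In this variable the energy in \eqref{energy} is $\int w\,(f_\phi^2+f^2)\,d\phi$, and the weight $w$ is increasing. Let $\tau=\tanh\Phi$ for even modes and $\tau=\coth\Phi$ for odd modes. Define two averages by
\[
\la g\ra_-=\int_0^\Phi g\,\frac{2\cosh2\phi}{\sinh2\Phi}\,d\phi,\qquad
\la g\ra_+=\int_\Phi^\infty g\,2e^{-2(\phi-\Phi)}d\phi .
\]

\begin{lemma}\label{lem:means}
We have
\beq\label{means}
\frac{\tau}{\la1/w\ra_-}\le P\le\tau\la w\ra_-\le\tau v,\qquad v\le Q\le\la w\ra_+ .
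\eeq
Moreover, $F\le e^{-(\phi-\Phi)}$ for $z\ge1$.
\end{lemma}

\begin{proof}
Let $f_0=\cosh\phi/\cosh\Phi$ in the even case and $f_0=\sinh\phi/\sinh\Phi$ in the odd case. Then $\int_0^\Phi g\,(f_{0,\phi}^2+f_0^2)\,d\phi=\tau\la g\ra_-$ for every $g$. The trial functions $f_0$ and $e^{-(\phi-\Phi)}$ give the upper bounds. Integration by parts and the Cauchy--Schwarz inequality give
\[
\tau=\int_0^\Phi(E_\phi f_{0,\phi}+Ef_0)\,d\phi\le\big(P\,\tau\la1/w\ra_-\big)^{1/2},
\]
which is the lower bound for $P$. Finally, at any point $\phi_0\ge\Phi$,
\[
-wFF_\phi\big|_{\phi_0}=\int_{\phi_0}^\infty w\,(F_\phi^2+F^2)\,d\phi\ge wF^2\big|_{\phi_0},
\]
because $F_\phi^2+F^2\ge-(F^2)_\phi$. Thus $-F_\phi/F\ge1$, which proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:PQ}
\begin{itemize}
\item[{\rm(i)}] If $0<\eta\le1/2$, then $(1-\eta)\tanh(\eta\kappa/2)\le P/v\le\coth(\kappa/4)$.
\item[{\rm(ii)}] If $v\ge16a$, then $0\le Q/v-1\lesssim s^2(\kappa^{-3}+\kappa^{-4})$.
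\item[{\rm(iii)}] For each $\mu>0$ there is a constant $C_\mu$, independent of the ellipsoid and of the mode, such that $|\lambda|>\mu$ implies $\kappa\le C_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $z\le1$ we have $zv\le w\le v$ and $p\le ab$. So the interval $1-\eta\le z\le1$ has $\phi$-length at least $\eta\kappa/2$, and $w\ge(1-\eta)v$ on it. Keeping only this part of the energy gives the lower bound. A hyperbolic sine vanishing at $z=1/2$, extended by zero, gives the upper bound.

(ii) Let $z\ge1$ and $t=\phi-\Phi$. We have $p\le z^2+2az+ab$ and $w\ge\max\{v,\sqrt Nz\}$. Also $v^2\le2Na^2$ by \eqref{hmax}. Hence
\[
\frac{dz}{dt}=\frac pw\le\delta z+\frac1\kappa,\qquad\delta=\frac{4a}v\le\min\Big\{\frac14,\frac4\kappa\Big\}.
\]
It follows that $z\le(1+t/\kappa)e^{\delta t}$, and so $\la z^2-1\ra_+\lesssim\kappa^{-1}+\kappa^{-2}$. Now use \eqref{means} and $w/v\le1+s^2(z^2-1)/(2\kappa^2)$.

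(iii) If $\kappa\ge16$, then (ii) applies and gives $Q/v=1+O(1/\kappa)$, since $s\le\kappa$. By (i) with $\eta=\kappa^{-1/2}$, we have $P/v=1+O(\kappa^{-1/2})$. Thus $\lambda=O(\kappa^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bottom}}

Even modes have $\rho\le\tanh\Phi<1$ by \eqref{means}, so their eigenvalues are positive. For odd modes we use the following monotonicity property.

\begin{lemma}\label{lem:mono}
Consider the odd problem \eqref{energy} for real $N,h>0$. Wherever $\rho\ge1$, we have $\p_N\rho\le0$ and $\p_h\rho\le0$.
\end{lemma}

\begin{proof}
Use the variable $u=\int_1^zdz/p$, which ranges over a bounded interval $(-u_-,u_+)$. Equation \eqref{lame} becomes $f_{uu}=Vf$, with $V$ increasing in $u$. Reflect the interior solution by setting $e(u)=E(-u)$. On $[0,\min\{u_-,u_+\})$ the Wronskian $W=F_ue-Fe_u$ satisfies
\[
W(0)=P-Q\ge0,\qquad W_u=\big(V(u)-V(-u)\big)Fe\ge0 .
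\]
So $F/e$ is nondecreasing, and $F\ge e$. Since $F$ tends to $0$ at $u_+$ and $e>0$ on $[0,u_-)$, we also get $u_+\ge u_-$.

The forms in \eqref{energy} are coercive and affine in $(N,h)$. Their minima are therefore smooth, and are differentiated by differentiating the form at the minimizer. Since $z\le1$ inside and $z\ge1$ outside,
\[
0\le\p_NP\le\p_hP=\int_0^{u_-}e^2\,du\le\int_0^{u_+}F^2\,du=\p_hQ\le\p_NQ .
\]
As $P\ge Q$, both partial derivatives of $\log P-\log Q$ are nonpositive.
\end{proof}

The odd mode of degree one has $E=z$ and
\[
V=V_1:=2z^2+\alpha^2+\beta^2 .
\]
Here $P=ab$, and $F$ is a multiple of $z\int_z^\infty dz/(z^2p)$. Therefore
\beq\label{D}
\frac P{P+Q}=ab\int_1^\infty\frac{dz}{z^2p}=D,
\eeq
and the eigenvalue is $1/2-D$. Let $\rho_1$ be its ratio $P/Q$.

Since $y_1^-$ increases with $N$, every odd mode has
\beq\label{oddmin}
N\ge2,\qquad h\ge\alpha^2+\beta^2 .
\eeq
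Move along the segment from $(2,\alpha^2+\beta^2)$ to $(N,h)$. By Lemma \ref{lem:mono}, $\rho$ cannot increase while $\rho\ge1$. Hence $\rho\le\max\{1,\rho_1\}$, that is, $\lambda\ge\min\{0,1/2-D\}$. Both $0$ and $1/2-D$ belong to the spectrum, so the theorem is proved.\qed

\subsection{Proof of Theorem \ref{thm:limit}}

We have $\int_1^\infty z^{-2}(z^2+\beta^2)^{-1/2}dz=1/(b+1)$ and $1/2-b/(b+1)=-r/2$. So \eqref{D} gives
\[
\frac12-D+\frac r2=\int_1^\infty\Big(1-\frac a{\sqrt{z^2+\alpha^2}}\Big)\frac{b\,dz}{z^2\sqrt{z^2+\beta^2}} .
\]
The integrand lies between $0$ and $z^{-2}\min\{1,z^2/(2a^2)\}$. Thus
\beq\label{dipole}
-\frac r2\le\frac12-D\le-\frac r2+\frac3{2a}.
\eeq
With Theorem \ref{thm:bottom}, this proves $\sigma(\Kcal_{\p\Omega})\subset[-r/2,1/2]$.

\medskip\noindent\emph{The upper bound in \eqref{main}.}
We may assume $a\ge2$. Let $\lambda_n^+$ $(n\ge0)$ and $\lambda_n^-$ $(n\ge1)$ be the eigenvalues of the modes $(n,0,+)$ and $(n,1,-)$. These sequences start at $1/2$ and $1/2-D$, respectively, and both tend to $0$. By \eqref{dipole} it suffices to prove
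\beq\label{steps}
|\lambda_{n+1}^\pm-\lambda_n^\pm|\lesssim1/a .
\eeq

Let $\Delta$ denote the increment from $n$ to $n+1$ along either sequence, for $n\ge1$. Then $\Delta N=2N/n$. The number $h/\alpha^2$ is the lowest eigenvalue of a form which is affine in $N$. So $h$ is a nonnegative, nondecreasing, concave function of $N\ge0$, with slope at most $\beta^2$. Consequently,
\beq\label{dh}
0\le\Delta h\le\Delta N\,\min\{\beta^2,h/N\}.
\eeq
In particular $0\le\Delta V\le2V/n$, and \eqref{energy} gives $|\Delta\log\rho|\le2/n$. Since
\beq\label{dlambda}
\Big|\frac{d\lambda}{d\log\rho}\Big|=\frac\rho{(1+\rho)^2}\le\min\Big\{\frac14,\rho\Big\},
\eeq
we obtain \eqref{steps} for $n\ge a$.

For the even sequence, a constant trial function in \eqref{angular} gives $h\le N\beta^2$. Hence $\rho\le\Phi\le\sqrt N/\alpha\lesssim n/a$. By \eqref{dlambda}, this proves \eqref{steps} for all $n\ge1$. It also gives $\lambda_0^+-\lambda_1^+\lesssim1/a$.

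It remains to treat the odd sequence for $n<a$. By \eqref{oddmin} we have $V\ge V_1$, so $P\ge ab$. As $\lambda=Q/(P+Q)-1/2$, we get
\[
|\Delta\lambda|\le(\Delta P+\Delta Q)/(ab).
\]
From \eqref{dh} we have $\Delta h\lesssim\beta\sqrt h$, and hence $\Delta V\lesssim w\sqrt{z^2+\beta^2}$. Using the minimizers for $n$ as trial functions for $n+1$, we find
\[
\Delta P\lesssim b\int_0^1E^2\,\frac wp\,dz,\qquad
\Delta Q\lesssim\int_\Phi^\infty\sqrt{z^2+\beta^2}\,F^2\,d\phi .
\]
Consider the first integral. The Wronskian $p\,(zE'-E)$ vanishes at $0$ and is nondecreasing, since $V\ge V_1$. So $E/z$ is nondecreasing and $E\le z$. Also $p\ge abz^2$ on $(0,1)$, and $w^2\le Nb^2+\alpha^2+\beta^2\lesssim a^2b^2$ there. Thus $\Delta P\lesssim b$.

In the second integral, $w^2\ge z^2+\alpha^2$ gives
\[
\frac d{d\phi}\log\sqrt{z^2+\beta^2}=\frac{z\sqrt{z^2+\alpha^2}}{w\sqrt{z^2+\beta^2}}\le1 .
\]
Hence $\sqrt{z^2+\beta^2}\le be^{\phi-\Phi}$, and Lemma \ref{lem:means} yields $\Delta Q\lesssim b$. This proves \eqref{steps}.

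\medskip\noindent\emph{The lower bound in \eqref{main}.}
First consider a mode with $v\ge16a$. Lemma \ref{lem:count}(i) gives $\sqrt M\lesssim1+y$, so $\sqrt N\alpha\beta\lesssim\alpha^2+h\lesssim v^2$. Since $ab\le\alpha\beta+3a$ and $\sqrt N\le v$, we get $\sqrt N\,ab\lesssim v^2$. This says that $s\lesssim\kappa^2$. As $s\le\kappa$ too, Lemma \ref{lem:PQ}(ii) gives $Q\lesssim v$. Lemma \ref{lem:PQ}(i) then gives $\rho\gtrsim\tanh(\kappa/4)\gtrsim1/b$. So $\lambda\le1/2-\delta/b$, with an absolute constant $\delta\in(0,1/2)$.

Next we show that only $O(a/b)$ modes have $v<16a$. Such modes have $n<16a$, which settles the case $a<2$. If $a\ge2$, they also have $y\lesssim1$, so $M\lesssim1$ by Lemma \ref{lem:count}(i). Hence $n\beta\lesssim a$, and altogether $n\lesssim a/b$. By Lemma \ref{lem:count}(iii), each degree contributes $O(1)$ such modes.

The interval $(1/2-\delta/b,1/2)$ therefore contains $O(a/b)$ eigenvalues. It must contain a spectral gap of length $\gtrsim1/a$, and the proof is complete.\qed

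\section{Proof of Theorem \ref{thm:weyl} and Theorem \ref{thm:negative}}\label{sec:flat}

\subsection{The NP eigenvalues on flat ellipsoids}

In this subsection $b\ge2$ and $n\ge1$, so that $1\le ab/(\alpha\beta)\le1+2b^{-2}$. Let $J_n^\pm(x)$ be the number of modes of degree $n$ and parity $\pm$ with $k\le x$. Lemma \ref{lem:count} with $Y=(xab/\alpha)^2$ gives
\begin{align}
J_n^\pm(x)&\lesssim1+\min\{x^2/s,\,xb\},\label{J1}\\
J_n^\pm(x)&=\frac{x^2}{2s}\Big(1+O\Big(\frac1{b^2}+\frac{x^2a^2}{n^2}\Big)\Big)+O(1)\qquad\text{if }n\ge2xa.\label{J2}
\end{align}
Write $\rho=\tau\theta$. By \eqref{means} we have $0<\theta\le1$. If $\theta$ were equal to $1$, the eigenvalue would be $\pm\frac12e^{-2\Phi}$, as for a slab. The next lemma measures the difference.

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[{\rm(i)}] $\max\{k,\kappa/2\}\le\Phi\le(k+s)(1+2b^{-2})$.
\item[{\rm(ii)}] $1-\theta\gtrsim s^2\kappa^{-3}\tanh\Phi$.
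\item[{\rm(iii)}] If $v\ge16a$, then $1-\theta\lesssim s^2(k^{-3}+k^{-4})$.
\end{itemize}
\end{lemma}

\begin{proof}
On $(0,1)$ we have $\max\{k,z\kappa\}\le d\phi/dz\le\kappa(1+2b^{-2})$. This gives (i), and also
\[
\frac{\Phi-\phi}{2\kappa}\le1-z\le\frac{\Phi-\phi}k .
\]
A direct computation shows that $\la\Phi-\phi\ra_-=\frac12\tanh\Phi$. Since $v^2-w^2=N(1-z^2)$, we have
\[
1-\frac wv\ge\frac{s^2(1-z)}{2\kappa^2},\qquad\frac vw-1\le\frac{s^2(1-z)}{k^2}.
\]
By \eqref{means}, $\theta\le\la w/v\ra_-$, and (ii) follows. Again by \eqref{means},
\[
\frac1\theta\le\la v/w\ra_-\,\frac Qv\le\Big(1+\frac{s^2}{2k^3}\Big)\frac Qv .
\]
Now (iii) follows from Lemma \ref{lem:PQ}(ii) and $\kappa\ge k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}

In this proof constants may depend on $\mu$. Define $x_0>0$ by $\mu=\frac12e^{-2x_0}$. By Lemma \ref{lem:PQ}(iii), only modes with $s,k\le C_1$ contribute, and we may take $C_1\ge x_0+1$.

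Suppose first that $b$ is bounded. These modes then have $n\lesssim a$, and also $y\lesssim1$ if $a\ge2$. By Lemma \ref{lem:count}(iii) there are $O(a)$ of them, and the theorem holds. So we assume that $b$ is large.

Let $s_0\in(0,1)$ be a small constant. Call a mode \emph{regular} if
\[
n\ge2C_1a,\qquad s\le s_0,\qquad s^{1/4}\le k\le C_1 .
\]
There are only $O(ab)$ other modes with $s,k\le C_1$. Indeed, we can use \eqref{J1} in each of the three cases:
\begin{itemize}
\item each of the $O(a)$ degrees $n<2C_1a$ contributes $O(b)$;
\item each of the $O(ab)$ degrees with $s_0<s\le C_1$ contributes $O(1)$;
\item the modes with $s\le s_0$ and $k<s^{1/4}$ number $O\big(\sum_{n\le ab}(ab/n)^{1/2}\big)=O(ab)$.
\end{itemize}

A regular mode has $s\ge1/b$, and so $v\ge kab\ge b^{3/4}a\ge16a$. Lemma \ref{lem:theta} gives $\theta=1+O(s)$ and $\Phi=k+O(s)$. By \eqref{dlambda}, if $s_0$ is small then
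\[
\lambda=\pm\tfrac12e^{-2k}+O(s),
\]
where $\pm$ is the parity of the mode. Decrease $s_0$ so that the error is less than $\mu/2$. Then only the regular modes of parity $\pm$ can have $\pm\lambda>\mu$. They do so if $k\le x_0-Cs$, and they do not if $k>x_0+Cs$. We may assume $Cs_0<\min\{x_0,1\}$. By \eqref{J2},
\[
\Ncal_\pm(\mu)=\sum_{n\ge2C_1a,\ s\le s_0}\Big[\frac{(x_0+O(s))^2}{2s}\Big(1+O\Big(\frac1{b^2}+\frac{a^2}{n^2}\Big)\Big)+O(1)\Big]+O(ab).
\]
Over this range $\sum1/s=ab\,(\log b+O(1))$, and all error terms add up to $O(ab)$. Hence $\Ncal_\pm(\mu)=\frac12x_0^2\,ab\log b+O(ab)$. Since $x_0^2=\frac14\log^2(2\mu)$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:negative}}

Let $b$ be large and $L=\log b$. Put
\[
G(x)=x-\tfrac32\log(2+x)\quad(x\ge0),\qquad\ell=\max\{0,\log(1/s)\}.
\]
We have $G(0)<0$ and $1/4\le G'\le1$. So there is a unique $x(s)>0$ with $G(x(s))=\ell$, and
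\beq\label{xs}
x(s)=\ell+\tfrac32\log(2+\ell)+O(1).
\eeq
The following lemma shows that the sign of $\lambda$ changes near $k=x(s)$.

\begin{lemma}\label{lem:sign}
There is an absolute constant $C_2$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] A mode with $\lambda<0$ is odd, and has $s\le C_2$ and $k\le x(s)+C_2$.
\item[{\rm(ii)}] An odd mode with $n\ge a$, $s\le1$ and $1\le k\le x(s)-C_2$ has $\lambda\le-b^{-C_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\lambda<0$, the mode is odd and $\theta>\tanh\Phi$. So $1-\theta<2e^{-2\Phi}$, and Lemma \ref{lem:theta}(i), (ii) give
\[
s^2\lesssim\frac{\Phi^3}{\tanh\Phi}\,e^{-2\Phi}\lesssim e^{-2G(\Phi)} .
\]
As $G(0)\le G(k)\le G(\Phi)$, we obtain $s\lesssim1$ and $G(k)\le\ell+O(1)$. This proves (i).

(ii) Here $v\ge ab\ge16a$. Also $s\ge1/b$, so $k\le x(s)\le2L$ and $\Phi\le k+O(1)$. Since $G(k)\le\ell-C_2/4$, Lemma \ref{lem:theta}(iii) gives
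\[
1-\theta\lesssim s^2k^{-3}\lesssim s^2e^{2G(k)}e^{-2k}\lesssim e^{-C_2/2}e^{-2\Phi}.
\]
For $C_2$ large we get $1-\theta\le\frac12e^{-2\Phi}$. Since $1-\tanh\Phi\ge e^{-2\Phi}$, it follows that $\rho-1\ge\frac12e^{-2\Phi}\gtrsim b^{-4}$. This proves (ii).
\end{proof}

Let $n_1=6aL$. Then $n_1<ab$, and $n\ge2a(x(s)+C_2)$ for all $n\ge n_1$. By Lemma \ref{lem:sign}(i) and \eqref{J1}, the number of negative eigenvalues of degree $n<n_1$ is
\[
\lesssim\sum_{1\le n<n_1}b\Big(1+\log\frac{ab}n\Big)\lesssim abL^2 .
\]
The degrees with $s>1$ contribute $O(ab)$. In the remaining degrees, the modes with $k<1$ number $O(abL)$. Lemma \ref{lem:sign} and \eqref{J2} therefore give
\[
\Ncal_-(0)=\sum_{n\ge n_1,\ s\le1}\Big[\frac{x(s)^2+O(L)}{2s}\Big(1+O\Big(\frac1{b^2}+\frac{L^2a^2}{n^2}\Big)\Big)+O(1)\Big]+O(abL^2).
\]
We have $x(s)\lesssim L$, $\sum1/s\lesssim abL$ and $\sum_{n\ge n_1}n^{-3}\lesssim(aL)^{-2}$. So the error terms add up to $O(abL^2)$.

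The function $x(s)^2/s$ is decreasing, and $n<abs<n+1$. Hence the sum can be replaced by an integral, with an error $O(bL)$. Put $\ell_1=\log(ab/n_1)=L-\log L+O(1)$. By \eqref{xs},
\begin{align*}
\Ncal_-(0)&=\frac{ab}2\int_0^{\ell_1}\big(\ell^2+3\ell\log(2+\ell)\big)\,d\ell+O(abL^2)\\
&=\frac{ab}2\Big(\frac{L^3}3-L^2\log L+\frac32L^2\log L\Big)+O(abL^2).
\end{align*}
This is the asserted formula for $a>b$.

Finally, let $a\downarrow b$. The upper bound persists because $\Ncal_-(0)$ is lower semicontinuous. The lower bound persists because it counts only eigenvalues $\lambda\le-b^{-C_2}$.\qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

Fix $b\ge1$. For $\xi>0$, let $y_m^+(\xi)$ $(m\ge0)$ and $y_m^-(\xi)$ $(m\ge1)$ be the Neumann and Dirichlet eigenvalues of the Mathieu operator $-d^2/dt^2+\xi^2\beta^2\sin^2t$ on $(0,\pi)$. We define $\Lambda_m^\pm(\xi)$ by \eqref{lambda} and \eqref{energy}, with parity $\pm$ and with $p$ and $V$ replaced by
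\beq\label{cyl}
p_\infty=\sqrt{z^2+\beta^2},\qquad V_\infty=\xi^2z^2+y_m^\pm(\xi).
\eeq
If $b=1$, then $y_m^\pm=m^2$, and the minimizers are multiples of $I_m(\xi z)$ and $K_m(\xi z)$. The Wronskian identity $\xi(I_m'K_m-I_mK_m')=1$ then gives $\Lambda_m^\pm=-\frac\xi2(I_mK_m)'$.

For $b=1$ the description in subsection \ref{sub:param} remains valid, with $y=m^2$ and with $E$ the solution that is bounded at $z=0$ \cite{AA}. Lemma \ref{lem:PQ} also remains valid, since its proof uses only the range $z\ge1/2$.

Let $a\to\infty$. Then $\Ksf\to\pi/2$. By Lemma \ref{lem:PQ}(iii), a mode with $g(\lambda)\ne0$ has $v\le Ca$, where $C$ depends on $b$ and $g$. Hence $n/a$ and $y$ are bounded, and so is $m$. Write $\lambda_{n,m}^\pm$ for the eigenvalue of the mode $(n,m,\pm)$, and set it equal to $0$ if $m>n$. Then
\[
\frac1a\sum_jg(\lambda_j)=\frac{g(1/2)}a+\sum_{m,\pm}\int_0^\infty g\big(\lambda^\pm_{\lceil a\xi\rceil,m}\big)\,d\xi .
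\]
The integrands are bounded, and they vanish outside a fixed bounded set of pairs $(m,\xi)$. So it is enough to prove that $\lambda^\pm_{\lceil a\xi\rceil,m}\to\Lambda_m^\pm(\xi)$ for fixed $m$ and $\xi>0$.

We have $N/\alpha^2\to\xi^2$ and $M\to\xi^2\beta^2$, and $\sn\to\sin$ locally uniformly. Thus $h/\alpha^2\to y_m^\pm(\xi)$. The ratios $p/(\alpha p_\infty)$ and $V/(\alpha^2V_\infty)$ therefore tend to $1$ uniformly on each interval $(0,Z]$. It follows that $P/\alpha$ converges to the interior minimum for \eqref{cyl}.

The same is true of $Q/\alpha$ and the exterior minimum. For the upper limit, use trial functions of bounded support, which are dense in the limiting energy space. For the lower limit, discard the energy in $z>Z$ and then let $Z\to\infty$. Formula \eqref{lambda} now gives the required convergence.\qed

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

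Let $\Pi$ be the orthogonal projection of $L^2(\Rbb^3;\mathbb C^3)$ onto gradient fields. For a measurable set $W$, put $T_W=\Pi\chi_W\Pi$. We recall the relation between this operator and the NP operator for a bounded Lipschitz domain $\Omega$ (see \cite{KPS,BZ}). The gradient fields split orthogonally into gradients of functions vanishing outside $\Omega$, of functions vanishing in $\Omega$, and of single layer potentials. On these three subspaces $T_\Omega$ acts as $1$, $0$ and $1/2-\Kcal_{\p\Omega}^*$. Thus, for $|\lambda|<1/2$,
\beq\label{TK}
\lambda\in\sigma(\Kcal_{\p\Omega})\iff1/2-\lambda\in\sigma(T_\Omega).
\eeq
The same holds in the plane, with densities of mean zero.

If $\chi_{\Omega_j}\to\chi_W$ almost everywhere, then $T_{\Omega_j}\to T_W$ strongly. These operators are self-adjoint, so \eqref{TK} gives
\beq\label{lsc}
|\lambda|<1/2,\quad1/2-\lambda\in\sigma(T_W)\quad\Longrightarrow\quad\operatorname{dist}\big(\lambda,\sigma(\Kcal_{\p\Omega_j})\big)\to0 .
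\eeq
If $W$ is invariant under translations in some of the variables, the Fourier transform in those variables decomposes $T_W$ into fibers $T(\xi)$. Whenever $T(\xi)$ is strongly continuous at $\xi_0$, we have $\sigma(T(\xi_0))\subset\sigma(T_W)$. To see this, multiply an approximate eigenvector of $T(\xi_0)$ by the indicator function of a small neighborhood of $\xi_0$.

\medskip\noindent\emph{Proof of {\rm(i)}.}
By the area formula, almost every vertical line meets $\p\Omega$ in a finite set. Choose such a line that meets $\Omega$, and translate it to the $x_3$-axis. Then $\chi_{\Omega_R}\to\chi_W$ almost everywhere, where
\[
W=\Rbb^2\times I,\qquad I=(t_1,t_2)\cup\dots\cup(t_{2l-1},t_{2l}),\qquad t_1<\dots<t_{2l}.
\]
The fibers $T(\xi)$ are continuous for $\xi\in\Rbb^2\setminus\{0\}$. For $q\ge0$, consider the matrix
\[
A(q)_{ij}=\tfrac12(-1)^i\sgn(i-j)\,e^{-q|t_i-t_j|},\qquad1\le i,j\le2l .
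\]
Suppose that $q=|\xi|>0$ and $A(q)\gamma=\lambda\gamma$ with $\gamma\ne0$. Let $u(t)=-\frac1{2q}\sum_j\gamma_je^{-q|t-t_j|}$. At $t_i$, the derivative of $u$ in the outward direction of $I$ equals $(\lambda+1/2)\gamma_i$ from outside and $(\lambda-1/2)\gamma_i$ from inside. Hence $(\chi_I-1/2+\lambda)u'$ is continuous. Since $u''=q^2u$ away from the points $t_i$, this means that $(i\xi u,u')$ is an eigenvector of $T(\xi)$ with eigenvalue $1/2-\lambda$.

In particular, the eigenvalues of $A(q)$ are real. They depend continuously on $q$ and tend to $0$ as $q\to\infty$. The matrix $A(0)$ has the eigenvalues $1/2$ and $-1/2$, with eigenvectors $e_1+e_{2l}$ and $e_1-e_2$. So the largest and smallest eigenvalues of $A(q)$, $q>0$, take all values in $(0,1/2)$ and $(-1/2,0)$, respectively. Thus $\sigma(T_W)=[0,1]$. Part (i) follows from \eqref{lsc} and the compactness of $[-1/2,1/2]$.

\medskip\noindent\emph{Proof of {\rm(ii)}.}
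For $W=\Rbb\times U$ the fibers are strongly continuous on all of $\Rbb$. The fiber $T(0)$ is the direct sum of $0$ and the planar operator $T_U$. By \eqref{lsc}, it suffices to show that the planar NP operator of $\p U$ has an eigenvalue in $(-1/2,0)$.

On densities of mean zero, the spectrum of $\Kcal_{\p U}^*$ lies in $(-1/2,1/2)$ and is symmetric about $0$ \cite{KPS}. If there were no negative eigenvalue, $\Kcal_{\p U}^*$ would vanish on these densities. Its continuous kernel $\la x-y,\nu(x)\ra/(2\pi|x-y|^2)$ would then be independent of $y$. Fixing $x$, we see that $\p U$ would be a circle, contrary to the assumption.\qed

\end{document}
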